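# Exact products of two finite cyclic groups: all regular dessins on $K_{m,n}$ and all skew morphisms of cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and count the regular dessins on $K_{m,n}$ for all $m$ and $n$. Equivalently, we determine all exact products of two finite cyclic groups with specified generators. From this we classify and count the skew morphisms of every finite cyclic group. We also show that the field of moduli of each of these dessins is a full cyclotomic field, and we determine it.

## 1. Introduction

A *triple of type $(m,n)$* is a group $G$ with elements $a,b$ such that
$$G=\langle a\rangle\langle b\rangle,\qquad |a|=m,\qquad |b|=n,\qquad \langle a\rangle\cap\langle b\rangle=1 .$$
Triples are taken up to isomorphisms preserving $a$ and $b$. They are the same as matched pairs of the cyclic groups $C_m$ and $C_n$. They also correspond bijectively to regular dessins on $K_{m,n}$, up to orientation- and colour-preserving isomorphism [8]. Let $\operatorname{Des}(m,n)$ be their number.

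A *skew morphism* of $\mathbb Z/m$ is a permutation $\psi$ fixing $0$ such that $\psi(i+j)=\psi(i)+\psi^{\pi(i)}(j)$ for some integer-valued function $\pi$ [14]. Let $\operatorname{Skew}(m)$ be their number.

### Previous results

The problem of finding all triples goes back to Douglas [6] in 1951. Agore, Chirvăsitu, Ion and Militaru [1] record it as open and study the case of a factor of prime order. Jones [15], completing a series of papers by several authors, classified the triples with an automorphism exchanging $a$ and $b$. The pairs $(m,n)$ admitting only one triple are also known [8].

When $m$ and $n$ are powers of the same prime $p$, the problem was solved by Hu, Nedela and Wang [10] for odd $p$. For $p=2$ it was solved by Cai and Hu in the metacyclic case (see [9]) and by Hu [9] in the nonmetacyclic case.

Kovács and Nedela determined the skew morphisms of $\mathbb Z/m$ for odd prime powers [18] and for products of two primes. They also proved a product decomposition under a coprimality hypothesis [17]. Du and Hu [7] studied powers of $2$, and Bachratý and Jajcay [4] classified the coset-preserving skew morphisms. For general $m$, Bachratý and Hagara [3], building on [2], gave a recursive characterisation and a census for $m\le2000$. They describe the classification as one of the most prominent problems in the field.

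We solve both problems in general.

### The classification

Write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $[k]_\theta=1+\theta+\dots+\theta^{k-1}$. Let $\nu_p$ be the $p$-adic valuation, $\mathbb Z_p$ the $p$-adic integers, $\phi$ Euler's function and $\mathbf 1$ an indicator. Put $t_+=\max(t,0)$.

A *local datum of type $(e,f)$* at a prime $p$ is a triple $(P,x,y)$ of type $(p^e,p^f)$ together with commuting automorphisms $\alpha,\beta$ of orders dividing $p-1$, such that $x^\alpha=x$ and $y^\beta=y$.

Let $\lambda,\mu\in\mathbb F_p^\times$ be the determinants of $\alpha,\beta$ on $P/\Phi(P)$. Let $\hat\lambda,\hat\mu\in\mathbb Z_p$ be the $(p-1)$-th roots of unity lifting them. With $L=[P,\alpha][P,\beta]$, put
$$u_p=|P:L\langle y\rangle^P|,\qquad v_p=|P:L\langle x\rangle^P| .$$

**Theorem A.** *Triples of type $(m,n)$ correspond bijectively to families of local data, one of type $(\nu_p(m),\nu_p(n))$ at each prime $p$, satisfying*
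$$\lambda_p^{\,u}=\mu_p^{\,v}=1\quad\text{for all }p,\qquad\text{where } u=\prod_q u_q,\quad v=\prod_q v_q .$$
*The group $G$ is the iterated semidirect product of the groups $P_p$. For $q<p$, the elements $x_q,y_q$ act on $P_p$ as the $q$-parts of $\alpha_p,\beta_p$. The generators are $a=\prod x_p$ and $b=\prod y_p$.*

*The local data are given, without repetition, by the lists (L1)–(L5) below.*

**(L1) Ordinary triples, with $\alpha=\beta=1$.** If $ef=0$, take $r=s=0$. Otherwise choose $r\in\mathbb Z/p^e$ and $s\in\mathbb Z/p^f$, both multiples of $p$. Call such a residue *twisted* if $p=2$ and it is not a multiple of $4$. Put $\tilde r=r+2$ if $r$ is twisted and $\tilde r=r$ otherwise, and define $\tilde s$ likewise. Require that $r,s$ are not both twisted, and that
$$p^f\tilde r=0,\qquad p^e\tilde s=0 .$$
Then $P$ is the largest $p$-group generated by $x,y$ subject to
$$x^{p^e}=y^{p^f}=1,\qquad [x,y]=y^{-s}x^r .$$
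Here $u_p=\gcd(r,p^e)$ and $v_p=\gcd(s,p^f)$.

**(L2) Exceptional triples, with $p=2$, $e,f\ge2$ and $\alpha=\beta=1$.** Suppose $e\ge f$; otherwise exchange the roles of $x$ and $y$. Put $M=2^{e-1}$ and $N=2^{f-1}$. With $c=[x,y]$, let
$$P=\langle x,y\mid y^{2N}=c^M=[c,y^j]=1,\ \ c^y=c^Qy^j,\ \ x^2=y^{2k}c^\xi\rangle .$$
The integers $Q,\xi,k$ are odd, with $0<Q,\xi<M$ and $0<k<N$. The integer $j$ is a multiple of $4$ with $0<j\le2N$. They satisfy one of the following:

- (i) $j\in\{N,2N\}$, and $M$ divides both $j(Q+1)/2$ and $[2k]_Q+2\xi-(Q-1)\xi^2$;
- (ii) $N\ge8$, $j\equiv4\pmod N$, $k\equiv1\pmod{N/2}$, and $Q\equiv\xi\equiv-1\pmod{M/2}$.

Here $u_2=v_2=2$. The number of these triples is $T(2,2)=1$, and otherwise
$$T(e,f)=T(f,e)=N\min(N,M/2)+\mathbf 1_{N\ge4}\,N^2/2+16\cdot\mathbf 1_{N\ge8}.$$

**(L3) $\lambda\ne1$ and $\beta=1$, with $f\ge1$.** Here $P=\langle z\rangle\rtimes\langle x\rangle$, where
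$$|z|=p^f,\qquad z^x=z^\rho,\qquad y=x^tz,\qquad z^\alpha=z^{\hat\lambda}.$$
The parameters $\rho\in\mathbb Z/p^f$ and $t\in\mathbb Z/p^e$ satisfy $\rho\equiv1\pmod p$, $\rho^{p^e}=1$ and $p^ft=0$. We have $u_p=\gcd(t,p^e)$ and $v_p=1$.

**(L4) $\alpha=1$ and $\mu\ne1$, with $e\ge1$.** This is (L3) with $(x,e,\alpha,\lambda,u_p)$ and $(y,f,\beta,\mu,v_p)$ exchanged.

**(L5) $\lambda\neq1$ and $\mu\ne1$, with $e,f\ge1$.** Here $P=\langle x\rangle\times\langle y\rangle$, $y^\alpha=y^{\hat\lambda}$ and $x^\beta=x^{\hat\mu}$. We have $u_p=v_p=1$.

### The counts

**Theorem B.** *For all $m,n\ge1$,*
$$\operatorname{Des}(m,n)=\sum_{u\mid m}\ \sum_{v\mid n}\ \prod_{p\mid mn}\Delta_p .$$

To define $\Delta_p$, let $e,f,i,j$ be the $p$-adic valuations of $m,n,u,v$, and put
$$U=\gcd(u,p-1)-1,\qquad V=\gcd(v,p-1)-1 .$$
If $f=0$, then $\Delta_p=\mathbf 1_{i=e}+\mathbf 1_{i=0}V$. If $e=0$, then $\Delta_p=\mathbf 1_{j=f}+\mathbf 1_{j=0}U$. If $e,f\ge1$, put
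$$A=\begin{cases}2^{\min(e-2,f)}&\text{if }p=2\text{ and }i=1<e,\\ \mathbf 1_{e-i\le f}\,\phi(p^{e-i})&\text{otherwise,}\end{cases}$$
and define $B$ by exchanging $(e,i)$ with $(f,j)$. Then
$$\Delta_p=\mathbf 1_{ij>0}\,AB+\mathbf 1_{j=0}\,AUp^{\min(e,f-1)}+\mathbf 1_{i=0}\,BVp^{\min(f,e-1)}+\mathbf 1_{i=j=0}\,UV,$$
except that $\Delta_2=T(e,f)$ when $e,f\ge2$ and $i=j=1$.

**Theorem C.** *The skew morphisms of $\mathbb Z/m$ are parametrised without repetition by the list in Section 7. For all $m\ge1$,*
$$\operatorname{Skew}(m)=\sum_{u\mid m}\ \sum_{(d_p)}\ \prod_{p\mid m}\phi(d_p)\,\Omega_p ,$$
*where $(d_p)$ runs over all choices of a divisor $d_p$ of $p-1$ for each prime $p\mid m$.*

To define $\Omega_p$, put $e=\nu_p(m)$, $g=\nu_p(m/u)$ and $\kappa=\max_q\nu_p(d_q)$. Keep $U$ as above, and let $E_p(l,\kappa)=\sum_{h=0}^{l}\phi(p^h)p^{(h-\kappa)_+}$. Then
$$\Omega_p=\begin{cases}
\mathbf 1_{g=e}\,E_p(e-1,\kappa)&\text{if }d_p>1,\\[2pt]
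E_2\bigl(e-2,\max(\kappa,2)\bigr)+\mathbf 1_{\kappa\le1}\,\tfrac23(4^{e-2}-1)&\text{if }p=2,\ g=e-1\ge1,\\[2pt]
\phi(p^g)\,p^{(g-\max(\kappa,1))_+}\bigl(\mathbf 1_{g<e}+\mathbf 1_{\kappa=0<g}\,U\bigr)&\text{otherwise.}
\end{cases}$$

### The Galois action

Attach a number $h_p$ to each local datum as follows.

- For odd $p$, let $h_p=|P'|$.
- For an ordinary triple at $2$, let $h_2$ be the smaller of the orders of $x$ and $y$ modulo $Z(P)$.
- For an exceptional triple, let $h_2$ be the exponent of $P/C_P(P')$.

**Theorem D.** *The field of moduli of a regular dessin on $K_{m,n}$ is $\mathbb Q(\zeta_h)$, where $h=\operatorname{lcm}_p(h_p,|\alpha_p|,|\beta_p|)$. Thus its Galois orbit has $\phi(h)$ elements, and its field of moduli is $\mathbb Q$ exactly when it is reflexible.*

### Method and scope

Working one prime at a time is the strategy Jones [15] used in the symmetric case. The key point in general is that different primes interact only through the two integers $u$ and $v$.

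The prime-power counts in (L1) and (L2) are known, and $T(e,f)$ agrees with [9]. We derive these two lists afresh because we need finer invariants. The proofs are therefore independent of the earlier classifications, and of Janko's classification of bicyclic $2$-groups. We classify groups together with their generators, and do not decide when two triples have isomorphic underlying groups.

## 2. Preliminaries

Besides Hall's theorems and standard facts on coprime action, we use the following.

**(F1)** A finite product of two cyclic groups is metabelian [13] and supersoluble [11].

**(F2)** If a finite $2$-group $K=\langle g,h\rangle$ is powerful, meaning $K'\le K^4$, then $K=\langle g\rangle\langle h\rangle$ and $K$ has exponent $\max(|g|,|h|)$ [5, Theorem 2.7 and Corollary 2.8].

**(F3)** Suppose $\sigma\in\operatorname{Aut}H$ fixes $g\in H$, and $\sigma^h$ is conjugation by $g$. Then $H$ is normal of index $h$ in a group $\langle H,x\rangle$ in which $x$ induces $\sigma$ and $x^h=g$.

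**(F4)** Let $\theta\in1+p\mathbb Z_p$. If $p$ is odd or $\theta\equiv1\pmod4$, then $k\mapsto[k]_\theta$ extends to a bijective isometry of $\mathbb Z_p$ fixing $0$. If $p=2$ and $k$ is even, then $\nu_2([k]_\theta)=\nu_2(k(\theta+1)/2)$.

If $y$ induces $Y$ on an abelian normal subgroup containing $g$, then
$$(yg)^k=y^kg^{[k]_Y}.\tag{1}$$
In a metabelian group, $x$ and $y$ induce commuting automorphisms $X,Y$ of the derived subgroup, and
$$[x^i,y^k]=[x,y]^{[i]_X[k]_Y}.\tag{2}$$

**Lemma 1.** *Let $(P,x,y)$ be a triple of type $(p^e,p^f)$.*

*(a) Each $P_{ij}=\langle x^{p^i}\rangle\langle y^{p^j}\rangle$ is a subgroup, and $\Phi(P_{ij})=P_{i+1,j+1}$.*

*(b) There are unique residues $r,s$ with $[x,y]=y^{-s}x^r$. They are multiples of $p$, and*
$$|P:\langle y\rangle^P|=\gcd(r,p^e),\qquad |P:\langle x\rangle^P|=\gcd(s,p^f).$$

*Proof.* (a) For each $i\le e$, some subgroup of index $p^i$ contains $\langle y\rangle$. By Dedekind's law it is $P_{i0}$. Similarly $P_{0j}$ is a subgroup, and $P_{ij}=P_{i0}\cap P_{0j}$.

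If $e,f\ge1$, then $P_{11}$ is an intersection of maximal subgroups and has index $p^2$. As $P$ has two generators, $P_{11}=\Phi(P)$. This also holds when $ef=0$. Now apply it to $P_{ij}$.

(b) We have $[x,y]\in P_{11}$. The subgroup $\langle x^r\rangle\langle y\rangle$ contains $y^x$, so it is normal. It lies in $\langle y\rangle^P$, so the two are equal. Exchanging $x$ and $y$ exchanges $r$ and $s$, which gives the other index. ∎

Call the triple *exceptional* if $r$ and $s$ are both twisted, and *ordinary* otherwise.

## 3. Ordinary triples

**Proposition 2.** *The ordinary triples are those in (L1). If $e,f\ge1$, then $y^{p^{f-1}}$ is central exactly when $r=0$ (for $f=1$) or $p^{f-1}\tilde r=0$ (for $f\ge2$). The symmetric statement holds for $x$.*

*Proof.* The case $ef=0$ is clear. Otherwise let $r,s$ be multiples of $p$, not both twisted. Represent them by positive integers, chosen divisible by $4$ whenever $p=2$ and this is possible. Write $\nu=\nu_p$. By symmetry assume $\nu(r)\le\nu(s)$, and put $t=s/r\in\mathbb Z_p$. If $p=2$ then $4\mid s$, so $\tilde s=s$ in all cases.

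*Step 1: a $p$-adic model.* The map $\rho\mapsto1+[r]_{\rho^t}$ sends $1+p\mathbb Z_p$ to itself. Its difference quotients are congruent modulo $p$ to
$$t\binom r2=\frac{s(r-1)}2\equiv0 .$$
It is therefore a contraction. Let $\rho$ be its fixed point and put $\tau=\rho^t$, so that $\rho-1=[r]_\tau$.

If $p=2$, then $\tau\equiv1\pmod4$. Indeed, either $4\mid r$, which gives $\rho\equiv1\pmod 4$, or $t$ is even. Thus $k\mapsto[k]_\tau$ is an isometry for every $p$, and $\nu(\rho-1)=\nu(r)$.

If $r$ is twisted, then $t$ is even and $\tau\equiv1\pmod{2(\rho+1)}$. Hence $\rho+1\equiv r+2\pmod{2(\rho+1)}$, which gives $\nu(\rho+1)=\nu(r+2)$. In all cases (F4) now yields
$$\nu(\rho^{p^h}-1)=h+\nu(\tilde r)\qquad(h\ge1).\tag{3}$$

Let $\Gamma=\mathbb Z_p\rtimes\mathbb Z_p$ have generators $z,y$ with $z^y=z^\rho$, and put $x=y^tz$. By (1),
$$x^k=y^{tk}z^{[k]_\tau}\qquad(k\in\mathbb Z_p).\tag{4}$$
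So every element of $\Gamma$ is uniquely $y^jx^k$ with $j,k\in\mathbb Z_p$. Moreover
$$c:=[x,y]=z^{\rho-1}=y^{-s}x^r .$$

*Step 2: this relation defines $\Gamma$ as a pro-$p$ group.* Let $F$ be the free pro-$p$ group on $x,y$, or equivalently on $y$ and $z=y^{-t}x$. The kernel $R$ of $F\to\Gamma$ is the closed normal closure of $w_0=z^{1-\rho}[z,y]$.

The element $w=x^{-r}y^s[x,y]$ lies in $R$. So $w\equiv w_0^\epsilon$ modulo the closed subgroup $[R,F]$, for some $\epsilon\in\mathbb Z_p$. Comparing exponent sums of $x$ gives $r=\epsilon(\rho-1)$, so $\epsilon$ is a unit. Hence $w$ generates $R$ modulo $[R,F]$. Since $F$ is pronilpotent, $R$ is the closed normal closure of $w$.

*Step 3: the finite quotient.* By Step 2, any triple with invariants $(r,s)$ is a quotient of $\Gamma$. Its kernel must be the set
$$\Lambda=\{y^jx^k: p^f\mid j,\ p^e\mid k\}.$$
So there is at most one such triple, and it exists exactly when $\Lambda$ is a normal subgroup.

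By (4), the powers of $z$ in $\Lambda$ form the normal subgroup
$$Z_0=\{z^l:p^e\mid l,\ p^f\mid tl\}.$$
Also $\Lambda Z_0=\Lambda$. Indeed, $x^kz^l=y^{t(k-k')}x^{k'}$, where $[k']_\tau=[k]_\tau+l$ and hence $\nu(k-k')=\nu(l)$.

It follows that $\Lambda$ is a normal subgroup exactly when $x^{p^e}$ and $y^{p^f}$ are central modulo $Z_0$. Now
$$[x^k,y]=c^{[k]_\tau},\qquad [x,y^k]=c^{[k]_\rho},\tag{5}$$
and $c^l\in Z_0$ exactly when $p^e\mid lr$ and $p^f\mid ls$.

By (3) and (F4), the two conditions become $p^f\mid p^es$ and $p^e\mid p^f\tilde r$, as in (L1). Taking $k=p^{e-1}$ and $k=p^{f-1}$ in the two parts of (5) gives the centrality statements. ∎

In particular, $P'$ is cyclic for every ordinary triple.

## 4. Exceptional triples

**Proposition 3.** *The exceptional triples of type $(2^e,2^f)$ are those in (L2), and there are $T(e,f)$ of them. The involution of $\langle y\rangle$ is noncentral exactly when $f<e$, $j=2N$, and $Q+1$ has additive order $N$ modulo $M$. For $2\le f<e$ there are $2^{2f-3}$ such triples.*

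*Proof.* Assume $e\ge f$. The last step will treat the involutions of both factors.

*Step 1: the parameters.* Let $(P,x,y)$ be exceptional, and put $c=[x,y]$ and $K=P_{11}$. By Lemma 1, the subgroups $P_{ij}$ with $|i-j|\le1$ are iterated Frattini subgroups of $P$, $P_{10}$ or $P_{01}$, so they are normal. Each section $P_{ii}/P_{i+1,i+1}$ is thus a product of two $P$-invariant subgroups of order at most $2$. Hence $P$ acts trivially on it.

Since $c\in P_{11}$, formula (2) gives
$$[x^2,y^2]=c^{(1+X)(1+Y)}\in P_{33}\le K^4 .$$
So $K$ is powerful, of order $MN$ and exponent $M$.

As $c\equiv x^2y^2\pmod{P_{22}}$, we have $K=\langle y^2,c\rangle$. By (F2), $K=\langle y^2\rangle\langle c\rangle$. This forces $|c|=M$ and $\langle c\rangle\cap\langle y\rangle=1$. Hence the triple determines unique parameters with
$$c^y=c^Qy^j,\qquad x^2=y^{2k}c^\xi .\tag{6}$$
Reducing (6) modulo $P_{22}$ shows that $Q,k,\xi$ are odd and $4\mid j$.

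*Step 2: necessary conditions.* Put $w=y^j\in P'$ and $d=|w|$, so that $d\le N/2$. The group $D=\langle c\rangle\times\langle w\rangle$ is the $\mathbb Z[Y]$-module generated by $c$.

Taking the commutator of the second relation in (6) with $y$ gives $c^{1+X}=c^{\xi(Y-1)}$. Therefore $D=P'$ and
$$X=\xi(Y-1)-1\quad\text{on }D.\tag{7}$$
In particular $w^x=w^{-1}$.

Conjugate the equations $w=y^j$ and $x^2=y^{2k}c^\xi$ by $x$. Using $y^x=yc^{-1}$ and (1), we obtain
$$c^{[j]_Y}=w^2,\qquad c^{[2k]_Y}=c^{\xi(X-1)}.\tag{8}$$
We have $c^{Y^i}=c^{Q^i}w^{[i]_Q}$. With $S_l=\sum_{i=0}^{l-1}[i]_Q$, the equations (8) are therefore equivalent to
$$[j]_Q\equiv0,\qquad [2k]_Q\equiv(Q-1)\xi^2-2\xi\pmod M,\tag{9}$$
$$S_j\equiv2,\qquad S_{2k}\equiv\xi^2\pmod d.\tag{10}$$

*Step 3: the conditions are sufficient.* Take parameters in the stated ranges. Let $h=\gcd(j,2N)$ and $d=2N/h$, and assume (9) and (10).

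Let $D=\langle c\rangle\times\langle w\rangle\cong C_M\times C_d$. Define an automorphism $Y$ by $c^Y=c^Qw$ and $w^Y=w$, and define $X$ by (7). Then (8) holds. Applying $Y-1$ to (8) gives
$$Y^j=1,\qquad Y^{2k}=X^2 .\tag{11}$$
The order of $Y$ is a power of $2$, so $Y^h=1$.

By (F3), adjoin an element $y$ inducing $Y$, with $y^h$ equal to the unique $(j/h)$-th root of $w$ in $\langle w\rangle$. This gives a group $H=\langle y\rangle\langle c\rangle$ of order $2MN$, in which $|y|=2N$ and $y^j=w$. It has the presentation
$$H=\langle y,c\mid y^{2N}=c^M=[c,y^j]=1,\ c^y=c^Qy^j\rangle,$$
since these relations allow at most $2MN$ elements.

Consider $\sigma:y\mapsto yc^{-1},\ c\mapsto c^X$. By (8), $(yc^{-1})^j=w^{-1}=w^X$. As $H$ is a $2$-group, this also gives $(yc^{-1})^{2N}=1$. The other relations are preserved because $X$ commutes with $Y$. So $\sigma$ is an endomorphism of $H$.

By (8), $\sigma$ fixes $g=y^{2k}c^\xi$. By (7) and (11),
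$$y^{\sigma^2}=yc^{-1-X}=y^g,\qquad c^{\sigma^2}=c^g .$$
Thus $\sigma$ is an automorphism, and (F3) adjoins an element $x$ inducing $\sigma$ with $x^2=g$.

The resulting group $P$ has order $4MN$, and $[x,y]=c$. The presentation in (L2) defines it: those relations imply $c^xc=[c^\xi,y]$, so $\langle y,c\rangle$ has index at most $2$ in the presented group.

The subgroup $K=\langle y^2,c\rangle$ has order $MN$. It is powerful, because $[c,y^2]=c^{Q^2-1}w^{Q+1}\in K^4$. By (F2) its exponent is $M$. It is also generated by $x^2$ and $y^2$, so $K=\langle x^2\rangle\langle y^2\rangle$. Hence $|x|=2M$ and $\langle x\rangle\cap\langle y\rangle=1$. Finally $c\equiv x^2y^2\pmod{\Phi(K)}$, so the triple is exceptional.

*Step 4: solving the congruences.* By (F4), the first congruence in (9) says that $M$ divides $j(Q+1)/2$.

Suppose $d\le2$, that is, $j\in\{N,2N\}$. Then (10) holds automatically, since $S_l\equiv\binom l2\pmod2$. This is case (i). There are $\min(j,M)/2$ choices of $Q$ and $N/2$ choices of $k$.

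If $M=2$ there is one solution in all. If $M\ge4$, the remaining congruence is
$$\tfrac{Q-1}2\,\xi^2-\xi-\tfrac12[2k]_Q\equiv0\pmod{M/2}.$$
The left side is even at $\xi=1$ and has odd derivative. By Hensel's lemma it has exactly one odd root modulo $M/2$. This gives two values of $\xi$, so case (i) has $N\min(j,M)/2$ solutions for each allowed $j$.

Suppose $d\ge4$. Modulo $4$, the sequence $[i]_Q$ repeats either $0,1,2,3$ or $0,1,0,1$. Hence $S_j\equiv j/2\pmod4$, and (10) forces $j\equiv4\pmod8$. Thus $d=N/2$ and $N\ge8$.

The first congruence in (9) becomes $Q\equiv-1\pmod{M/2}$. It follows that $S_l\equiv l/2\pmod d$ for even $l$, and that $[2k]_Q\equiv(Q+1)\xi^2\pmod M$. The other three congruences become
$$2\xi(\xi+1)\equiv0\pmod M,\qquad j\equiv4\pmod N,\qquad k\equiv\xi^2\pmod{N/2}.$$
This is case (ii), with $16$ solutions. Adding the cases gives $T(e,f)$.

*Step 5: the involutions.* If $w\ne1$, then $y^N$ is the involution of the normal cyclic subgroup $\langle w\rangle$, so it is central.

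If $w=1$, then $j=2N$, $M\mid N(Q+1)$, and $[x,y^N]=c^{[N]_Q}$. This commutator is nontrivial exactly when $Q+1$ has additive order $N$ modulo $M$. As $Q+1$ is even, that is impossible for $M=N$. For $M>N$ it gives $N/2$ values of $Q$, and so $N^2/2$ triples.

The involution $x^M$ is always central. For $M=N$ this follows by symmetry. For $M>N$ it generates the normal subgroup $P_{e-1,e-1}$. ∎

## 5. Local data with nontrivial automorphisms

Automorphisms of order prime to $p$ act faithfully and semisimply on $P/\Phi(P)$. Since $\alpha$ fixes $x$, its order equals that of $\lambda$. Likewise $|\beta|=|\mu|$.

**Proposition 4.** *The local data with $(\alpha,\beta)\ne(1,1)$ are those in (L3)–(L5), without repetition.*

*Proof.* Suppose $\alpha\ne1$, so that $p$ is odd and $f\ge1$. We claim that $W=[P,\alpha]$ is cyclic, and that
$$P=W\rtimes\langle x\rangle,\qquad C_P(\alpha)=\langle x\rangle .\tag{12}$$
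This is clear if $e=0$, so let $e\ge1$.

The eigenvalues of $\alpha$ on $P/\Phi(P)$ are $1$ and $\lambda\ne1$. By coprime action, $P/P'=\langle xP'\rangle\times I$, where $I$ is cyclic and $\alpha$ acts on $I$ without nontrivial fixed points.

By Section 3, $P'$ is cyclic. Commutation induces an alternating bilinear map from $P/\Phi(P)$ onto $P'/\Phi(P')$, so $\alpha$ acts on the latter as $\lambda$. Hence $\alpha$ has no nontrivial fixed points on $P'$, and none on the preimage of $I$. That preimage is therefore $[P,\alpha]=W$, and (12) follows.

The group $W$ has at most two generators, so $x^p$ centralises $\overline W=W/\Phi(W)$. Thus $P$ has a quotient $\overline W\rtimes C_p$. This quotient has class at most $2$ and is generated by elements of odd order $p$, so it has exponent $p$. Being a product of two cyclic groups, it has order at most $p^2$. Hence $W$ is cyclic, proving the claim.

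Write $y=x^tz$ with $z\in W$. Then $z$ generates $W$, $z^\alpha=z^{\hat\lambda}$, and $z^x=z^\rho$ with $\rho$ as in (L3). The datum determines $t$ and $\rho$.

In any such semidirect product,
$$y^l=x^{tl}z^{[l]_{\rho^t}}.\tag{13}$$
By (F4), $y^l\in\langle x\rangle$ exactly when $p^f\mid l$. So we have a triple of the required type exactly when $p^ft=0$. If $\beta=1$, this gives (L3), and $u_p,v_p$ are read off from $P/W$. The list (L4) follows by symmetry.

Finally suppose $\beta\ne1$ as well. It preserves $C_P(\alpha)=\langle x\rangle$ and acts nontrivially there. Hence $\langle x\rangle\le[P,\beta]$. The latter is normal of order $p^e$, by the symmetric form of (12), so $\langle x\rangle$ is normal. Likewise $\langle y\rangle$ is normal and $\alpha$-invariant. This gives (L5), whose entries are plainly local data. ∎

## 6. Assembling the primes

**Proof of Theorem A.** Propositions 2–4 give the lists. For a triple $(G,a,b)$, put
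$$u(G)=|G:\langle b\rangle^G|,\qquad v(G)=|G:\langle a\rangle^G| .$$
We prove the bijection, together with $u(G)=\prod u_q$ and $v(G)=\prod v_q$, by induction on the number of primes dividing $mn$. The case $mn=1$ is trivial.

Let $p$ be the largest such prime. Write $a=xa'$ and $b=yb'$, where $x,y$ are the $p$-parts. By supersolubility, the Sylow $p$-subgroup $P$ is normal. It contains $x$ and $y$, so $P=\langle x\rangle\langle y\rangle$.

By Hall's theorems, $a'\in H_0$ and $b'\in H_0^g$ for some Hall $p'$-subgroup $H_0$ and some $g=a^ib^j$. Then $H=H_0^{a^i}$ contains both $a'$ and $b'$. Comparing orders gives $H=\langle a'\rangle\langle b'\rangle$, and $G=P\rtimes H$.

By supersolubility and Maschke's theorem, $H$ acts diagonalisably on $P/\Phi(P)$. Its image in $\operatorname{Aut}P$ is therefore abelian of exponent dividing $p-1$. So the automorphisms $\alpha,\beta$ induced by $a',b'$ make $(P,x,y)$ a local datum. This datum and $(H,a',b')$ determine the original triple.

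Conversely, take a triple $(H,a',b')$ of order prime to $p$ and a local datum at $p$. They arise in this way exactly when $a'\mapsto\alpha$, $b'\mapsto\beta$ defines a homomorphism $H\to\operatorname{Aut}P$. In that case $(P\rtimes H,xa',yb')$ is a triple of the required type.

An element of $\langle\alpha\rangle\cap\langle\beta\rangle$ fixes both $x$ and $y$. Hence
$$\langle\alpha,\beta\rangle=\langle\alpha\rangle\times\langle\beta\rangle .$$
The homomorphism thus exists exactly when its two components do. The first must kill $b'$ and the second must kill $a'$. So the conditions are that $|\alpha|$ divides $u(H)$ and $|\beta|$ divides $v(H)$.

We have $G/G'\cong P/P'L\times H/H'$. It follows that $u(G)=u_p\,u(H)$ and $v(G)=v_p\,v(H)$. For every prime $q\le p$, the orders of $\lambda_q$ and $\mu_q$ are prime to $p$. The factors $u_p,v_p$ therefore do not affect any of the conditions $\lambda_q^u=\mu_q^v=1$. This completes the induction. ∎

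**Proof of Theorem B.** Fix $u\mid m$ and $v\mid n$. By Theorem A, the triples with these invariants are obtained by choosing, independently at each prime, a local datum with
$$u_p=p^i,\qquad v_p=p^j,\qquad\lambda^u=\mu^v=1 .$$
There are $U$ allowed values $\lambda\ne1$ and $V$ allowed values $\mu\ne1$. If $ef=0$, then $P$ is cyclic and the stated value of $\Delta_p$ is immediate.

Let $e,f\ge1$. For $i>0$, the number of allowed $r$ in (L1) with $\gcd(r,p^e)=p^i$ is $A$. For odd $p$ and any $i$, the number of allowed $t$ in (L3) with $\gcd(t,p^e)=p^i$ is also $A$. The number of $\rho$ in (L3) is $p^{\min(e,f-1)}$.

Hence (L1), (L3), (L4) and (L5) contribute the four terms of $\Delta_p$, in that order. When $p=2$, $e,f\ge2$ and $i=j=1$, both residues are twisted, and (L2) replaces (L1). ∎

For example, $\operatorname{Des}(6,6)=8$ and $\operatorname{Des}(12,12)=32$. The formula also gives $\operatorname{Des}(16,16)=128$ and $\operatorname{Des}(64,16)=304$, as in [9].

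## 7. Skew morphisms

We recall the standard correspondence. Given $\psi$, let $a$ be translation by $1$ and let $b=\psi$. Composing from right to left, the defining identity says
$$ba^i=a^{\psi(i)}b^{\pi(i)}.$$
So $\langle a\rangle\langle b\rangle$ is a transitive permutation group with point stabiliser $\langle b\rangle$.

Conversely, a triple with $\langle b\rangle$ core-free acts faithfully on the cosets $a^i\langle b\rangle$, and the same equation defines a skew morphism. Thus skew morphisms of $\mathbb Z/m$ of order $n$ correspond bijectively to triples of type $(m,n)$ with $\langle b\rangle$ core-free.

Call a local datum *faithful* if no nontrivial subgroup of $\langle y\rangle$ is both normal in $P$ and $\alpha$-invariant.

**Lemma 5.** *Let $\ell=\operatorname{lcm}_q|\mu_q|$. Then $\langle b\rangle$ is core-free if and only if, at each prime $p$, the local datum is faithful or $\nu_p(n)=\nu_p(\ell)$.*

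*Proof.* By Theorem A, $\ell$ divides $n$. For $p\mid n$, let $Z$ be the subgroup of order $p$ in $\langle b\rangle$. It is normal in $G$ exactly when every $x_q$ normalises it.

The $x_q$ with $q\le p$ all normalise $Z$ exactly when the datum at $p$ is not faithful.

For $q>p$ we have $[Z,x_q]\le P_q$. So $x_q$ normalises $Z$ exactly when it centralises $Z$. Since $y_q$ commutes with $Z$, this means that $Z$ acts trivially on $P_q$. Equivalently, $\nu_p(|\mu_q|)<\nu_p(n)$.

Only primes $q>p$ contribute to $\nu_p(\ell)$, so the lemma follows. ∎

**Proof of Theorem C.** If $p\nmid m$, then $\mu_p=1$. Choose $u\mid m$, and choose $\mu_p\in\mathbb F_p^\times$ for each $p\mid m$. These choices determine $\ell$. At each prime put
$$e=\nu_p(m),\qquad g=\nu_p(m/u),\qquad\kappa=\nu_p(\ell).$$
By Theorem A and Lemma 5, it remains to choose, independently at each prime, an exponent $f$ and a datum of type $(e,f)$ with the given $\mu_p$, such that
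$$u_p=p^{e-g},\qquad\lambda^u=1,\qquad p^\kappa\mid v_p,\qquad\text{the datum is faithful or }f=\kappa .$$
The third condition implies $f\ge\kappa$.

Data in (L5) never qualify: they are not faithful, and they have $v_p=1$ and $f\ge1$. The following list gives all remaining choices. In items 2–6 we assume $e\ge1$.

1. **Primes not dividing $m$.** Here $P=\langle y\rangle$, which is faithful only for $f=0$. So $f=\kappa$, and $p^\kappa\mid v_p$ forces $\alpha=1$. There is exactly one choice.

2. **List (L4), when $\mu_p\ne1$.** This requires $g=e$. Choose $\rho\equiv1\pmod p$ in $\mathbb Z/p^e$, of multiplicative order $p^h$, where $0\le h\le e-1$. We need $f\ge h$, and the datum is faithful exactly when $f=h$. Hence $f=\max(h,\kappa)$. The parameter $t$ is any multiple of $p^\kappa$ modulo $p^f$, and $p^et=0$ is then automatic. This gives $E_p(e-1,\kappa)$ choices.

3. **List (L3), when $\mu_p=1$.** Since $v_p=1$ and $f\ge1$, we need $\kappa=0$ and a faithful datum. The parameter $t$ has additive order $p^g$, with $g\le f$. Let $Z=\langle y^{p^{f-1}}\rangle$.

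   If $g<f$, then $Z\le W$ by (13), so the datum is not faithful. If $g=f$, then $Z\cap W=1$. Were $Z$ invariant under $\alpha$, we would have $[Z,\alpha]\le Z\cap W=1$, contradicting (12).

   So the condition is $f=g\ge1$. The choices of $\lambda,t,\rho$ number $U\phi(p^g)p^{g-1}$.

4. **List (L1) with $r$ not twisted, when $\mu_p=1$.** This requires $g<e$, and excludes the case $p=2$, $g=e-1\ge1$. Choose $r$ of additive order $p^g$. By Proposition 2 we need $f\ge g$, and the datum is faithful exactly when $f=g$. Hence $f=\max(g,\kappa)$.

   The parameter $s$ is any multiple of $p^{\max(\kappa,1)}$ modulo $p^f$. The condition $p^e\tilde s=0$ is automatic, because $f<e$ or $s=0$. This gives $\phi(p^g)p^{(g-\max(\kappa,1))_+}$ choices.

5. **List (L1) with $r$ twisted.** This requires $p=2$ and $g=e-1\ge1$. Choose $\tilde r$ of additive order $2^h$, where $0\le h\le e-2$. By Proposition 2 we need $f\ge\max(h,1)$, with equality exactly for faithful data. Hence $f=\max(h,1,\kappa)$. The parameter $s$ is any multiple of $2^{\max(\kappa,2)}$ modulo $2^f$. This gives $E_2(e-2,\max(\kappa,2))$ choices.

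6. **List (L2).** Again $p=2$ and $g=e-1\ge1$. Since $v_2=2$ and $f\ge2$, we need $\kappa\le1$ and a faithful datum. These data are listed in Proposition 3, and their number is
$$\sum_{f=2}^{e-1}2^{2f-3}=\tfrac23(4^{e-2}-1).$$

For $p\mid m$, these choices total $\Omega_p$ with $d_p=|\mu_p|$. There are $\phi(d_p)$ elements $\mu_p$ of order $d_p$, which proves the formula. ∎

**Special cases.** For odd $p$, Theorem C gives
$$\operatorname{Skew}(p^e)=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1},$$
the formula of [18]. For $e\ge3$ it gives $\operatorname{Skew}(2^e)=(7\cdot4^{e-2}+8)/6$. This satisfies the recurrence $\operatorname{Skew}(2^{e+1})=4\operatorname{Skew}(2^e)-4$, which to our knowledge is due to Bachratý.

For an example with interacting primes, take $m=40$. The terms with $d_5=1,2,4$ contribute $46,6,8$ respectively, so $\operatorname{Skew}(40)=60$.

## 8. Fields of moduli

Regular dessins correspond to open normal subgroups of the free profinite group on two generators. The absolute Galois group acts on that group by automorphisms. Each $\sigma$ sends the first generator to its $\chi(\sigma)$-th power, and the second to a conjugate of its $\chi(\sigma)$-th power, where $\chi$ is the cyclotomic character [12]. Jones, Streit and Wolfart [16] studied families in which this action reduces to taking powers of the generators. We show that it always does so here.

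**Proof of Theorem D.** Let $\gamma$ be a positive integer congruent to $\chi(\sigma)$ modulo $mn$. Up to replacing $\sigma$ by its inverse, the conjugate of $(G,a,b)$ is $(G,a^\gamma,(b^\gamma)^g)$ for some $g\in G$. Writing $g=b^ja^i$ shows that this is isomorphic to $(G,a^\gamma,b^\gamma)$.

Its local data are $(P,x^\gamma,y^\gamma,\alpha^\gamma,\beta^\gamma)$. They can equal the original data only if $\lambda^\gamma=\lambda$ and $\mu^\gamma=\mu$ at every prime. Assume this. It remains to show that the datum at $p$ is unchanged exactly when $h_p\mid\gamma-1$.

This is clear for (L5) and for cyclic $P$. In (L3), formula (13) shows that $(\rho,t)$ becomes $(\rho^\gamma,t)$, and the order of $\rho$ is $|P'|$. The list (L4) is symmetric.

*Ordinary triples.* Use the notation of Section 3. By (4), the pair $x^\gamma,y^\gamma$ has the same form in $\Gamma$ as $x,y$, with $(\rho^\gamma,t)$ in place of $(\rho,t)$. Its invariants are therefore $(r',tr')$, where $[r']_{\tau^\gamma}=\rho^\gamma-1$. Now
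$$\rho^\gamma-\rho=\bigl([r']_{\tau^\gamma}-[r]_{\tau^\gamma}\bigr)+\bigl([r]_{\tau^\gamma}-[r]_\tau\bigr).$$
By the contraction property, the second term lies in $p(\rho^\gamma-\rho)\mathbb Z_p$. Hence $\nu(r'-r)=\nu(\rho^{\gamma-1}-1)$.

So the invariants are unchanged exactly when $z^{\rho^{\gamma-1}-1}\in Z_0$, that is, when $y^{\gamma-1}$ is central in $P$. By (5), the order of $x$ modulo $Z(P)$ is $|P'|$. The order of $y$ modulo $Z(P)$ divides $|P'|$, with equality for odd $p$. Thus the condition is $h_p\mid\gamma-1$.

*Exceptional triples.* Assume $e\ge f$. The triple is unchanged exactly when $x^\gamma,y^\gamma$ satisfy (6) with the same parameters.

Their commutator is $c^\eta$, where $\eta=[\gamma]_X[\gamma]_Y$. The map $\eta$ is an automorphism of $P'$, because $c^\eta$ normally generates $P'$. Also $w^\eta=w^\gamma$. The first relation in (6) therefore becomes $c^{\eta Y^\gamma}=c^{Y\eta}$, which holds exactly when $Y^{\gamma-1}=1$. By (11), this is equivalent to $h_2\mid\gamma-1$.

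Assume this condition and write $\gamma=2l+1$. We show that the second relation follows. By (1) and (11),
$$x^{2\gamma}=y^{2k\gamma}c^{\xi[\gamma]_{X^2}},\qquad [\gamma]_{X^2}=[\gamma]_X[\gamma]_{-X}.$$
So it suffices to prove $[\gamma]_Y=[\gamma]_{-X}$.

The automorphisms $X^2$ and $Y^2$ generate the same group, of order dividing $l$. Hence $[l]_{X^2}=[l]_{Y^2}$, and (7) gives
$$[\gamma]_Y-[\gamma]_{-X}=(X+Y)[l]_{Y^2}=(\xi+1)(Y-1)[l]_{Y^2}.$$
In both cases of (L2) we have $w^{\xi+1}=1$. This operator therefore raises $c$ to the power $(\xi+1)(Q-1)[l]_{Q^2}$.

The second congruence in (9) can be written as
$$2\xi(\xi+1)\equiv(Q+1)\bigl(\xi^2-[k]_{Q^2}\bigr)\pmod M .$$
The last factor is even, so $2(\xi+1)$ is a multiple of $2(Q+1)$ modulo $M$. The exponent above is therefore, modulo $M$, a multiple of $(Q^2-1)[l]_{Q^2}=Q^{2l}-1$. This vanishes modulo $M$ because $Y^{2l}=1$. Hence the operator kills $c$, and so all of $P'$.

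The stabiliser of the dessin is thus $\{\sigma:\chi(\sigma)\equiv1\pmod h\}$, whose fixed field is $\mathbb Q(\zeta_h)$. The mirror image corresponds to $\gamma\equiv-1$, so the dessin is reflexible exactly when $h\le2$. ∎
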